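\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{nota}[equation]{Notation}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\Mb}{\overline{\mathcal M}_g}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[Slope and Clifford index]{Slope and Clifford index of fibred surfaces with arbitrary singular fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

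\begin{document}

\begin{abstract}
We prove that every relatively minimal fibred surface of genus $g$ and Clifford index $c_f$ satisfies $K_f^2\ge\min\{4(g-1)/(g+1-c_f),\,6-72/\log g\}\,\chi_f$. Nothing is assumed about the singular fibres, the relative irregularity or the unitary rank. The first term is attained, and $6$ cannot be increased. Non-semistable fibres are treated by deformation theory.
\end{abstract}
\maketitle

\section{Introduction}

Consider a relatively minimal fibration $f\colon S\to B$ whose general fibre $F$ has genus $g\ge2$. Its invariants $K_f^2$, $\chi_f=\deg f_*\omega_f$ and $e_f=e(S)-e(F)e(B)$ are linked by Noether's formula $12\chi_f=K_f^2+e_f$. Xiao \cite{Xiao} and Cornalba--Harris \cite{CH} showed that $K_f^2\ge\frac{4(g-1)}{g}\chi_f$. An old question, stated for instance in \cite{CS}, asks how the best constant grows with the gonality $\gon(f)$ or the Clifford index $c_f$ of $F$. Recall that $\gon(f)\ge c_f+2$.

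For odd $g$ and maximal $c_f$, Konno \cite{Konno} obtained the constant $6(g-1)/(g+1)$. Lu and Zuo \cite{LZ} gave a bound tending to $5$ when $F$ is general among the curves of its gonality. Without generality assumptions, their method and the theorem of Cornalba and Stoppino \cite{CS} on double covers answer the question up to slope about $9/2$, that is, up to gonality about $g/9$ (Lemma \ref{small}).

Other bounds involve the relative irregularity $q_f$ or the unitary rank $u_f\ge q_f$; see \cite{BS,LZ2}. Riva and Stoppino \cite{RS} proved that
\begin{equation}\label{RS}
K_f^2\ge 2\,\frac{2g-2-m}{g-m}\,\chi_f,\qquad m=\min\{q_f,c_f\},
\end{equation}
together with a variant for $u_f$. For $u_f=0$ both reduce to Xiao's inequality. We show that in large genus the Clifford index alone gives more.

\begin{thm*}[Theorem \ref{main}]
Every relatively minimal fibration of genus $g\ge2$ satisfies
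\begin{equation}\label{eqmain}
K_f^2\ \ge\ \min\Big\{\frac{4(g-1)}{g+3-\gon(f)},\ 6-\frac{72}{\log g}\Big\}\,\chi_f .
\end{equation}
In particular this holds with $g+1-c_f$ as the first denominator.
\end{thm*}

\begin{rem}
The examples of Section \ref{sec:ex} show how sharp this is.
\begin{itemize}
\item For even $c$ with $2\le c\le(\frac13-\frac{16}{\log g})g$, the least slope of a fibration with $c_f=c$ is exactly $4(g-1)/(g+1-c)$.
\item For all $0\le c\le\lfloor\frac{g-1}{2}\rfloor$, the infimum of the slopes of the fibrations with $c_f\ge c$ is $\min\{4g/(g-c),6\}+O(1/\log g)$.
\end{itemize}
\end{rem}

\begin{rem}
All the constants in the main theorem of \cite{RS} are at most $2(2g-2-c_f)/(g-c_f)$, and
\[
\frac{4(g-1)}{g+1-c}-2\,\frac{2g-2-c}{g-c}=\frac{2(c-2)(g-1-c)}{(g+1-c)(g-c)} .
\]
So for $2\le c_f\le(\frac12-\frac{18}{\log g})g$ those inequalities follow from \eqref{eqmain}, which needs no hypothesis on $q_f$ or $u_f$. Our bound approaches $6$ at $c_f\sim g/3$, whereas \eqref{RS} requires both $c_f$ and $q_f$ to reach about $g/2$.
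\end{rem}

\begin{rem}
Inequality \eqref{eqmain} is a result about large genus: it goes beyond Lemma \ref{small} only for $\log g>47$. The examples suggest that its second term should be $6(g-1)/(g+1)$. We do not prove this, and we do not recover Konno's constant.
\end{rem}

The proof constructs a cover $F\to\Gamma$ such that the diagonal of $\Gamma\times\Gamma$ has large Seshadri constant. Families of such curves $\Gamma$ have slope at least almost $6$, and we then compare the slope of $f$ with that of its quotient. The main difficulty is that the slope is not preserved by semistable reduction. We overcome it with two results, which have no restriction on the genus. Here $\lambda$, $\delta$ and $\kappa=12\lambda-\delta$ are the usual classes on $\Mb$.

\begin{thm*}[Theorem \ref{transfer}]
Let $\lambda_0\le6$. If an effective $\Q$-divisor of class $\kappa-\lambda_0\lambda$ on $\Mb$ avoids some smooth fibre of $f$, then $K_f^2\ge\lambda_0\chi_f$, whatever the singular fibres are.
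\end{thm*}

The second result, Theorem \ref{dp}, bounds the Euler number of a generically finite cover of an arbitrary surface. It is related to Iversen's formulas for finite maps \cite{Iv}. When the target is an abelian surface it gives Severi's inequality \cite{Ma,Pa}.

Section \ref{sec:diag} studies the diagonal. Sections \ref{sec:fib} and \ref{sec:cov} contain the two results just described. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:ex} gives the examples.

\begin{nota}
The ground field is $\C$ unless we say otherwise, and logarithms are natural. One-parameter deformations are taken over $\C[[s]]$, and we freely replace $s$ by a root. Their \emph{general fibre} is the geometric generic one, defined over $\overline{\C((s))}\cong\C$. Tangent sheaves are written $\Theta$.
\end{nota}

\section{The diagonal of a curve}\label{sec:diag}

\subsection{Preliminaries on correspondences}
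Let $C$ be a smooth curve of genus $g\ge2$ over a field $k$ of characteristic $0$, and put $\ell=2g-2$. On $C\times C$ we have the diagonal $\Delta$ and the pull-backs $K_1,K_2$ of $K_C$. A \emph{correspondence} is a reduced curve $W\subset C\times C$ over $\bar k$ which is finite over both factors, with degrees $d_1(W)$ and $d_2(W)$. Adjunction and Riemann--Hurwitz for the second projection give
\begin{equation}\label{adj}
W^2\ge-\ell\,d_1(W).
\end{equation}
By the Hodge index theorem, the form
\[
\langle U,W\rangle=d_1(U)d_2(W)+d_2(U)d_1(W)-U\cdot W
\]
is positive semidefinite.

For a cover $\pi\colon C\to\Gamma$ of degree $\nu$ of a curve of genus $\gamma$, put
\[
y(\pi)=\nu(\gamma-1)/(g-1).
\]
This is multiplicative in towers, and the ramification divisor has degree $(1-y(\pi))\ell$.

\subsection{Negative curves come from covers}

\begin{thm}\label{cover}
Let $a\ge1$ and $g-1\ge16ae^{2a}$. If $K_1+K_2-a\Delta$ is not nef, there is a cover $\pi\colon C\to\Gamma$ defined over $k$ whose degree satisfies
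\[
2\le\nu\le\min\{e^{2a}/(4a),\ 2^{a(1-y(\pi))}\}.
\]
\end{thm}

\begin{proof}
Take an irreducible curve over $\bar k$ on which the class is negative. It is neither $\Delta$ nor a fibre. Let $T$ be the union of its Galois conjugates. After exchanging the factors, all components of $T$ have the same ratio $\varrho=d_2/d_1\ge1$.

Let $X_n\subset C^{n+1}$ be the scheme of chains $(x_0,\dots,x_n)$ with $(x_{i-1},x_i)\in\Delta\cup T$ for all $i$. Let $\Omega_n$ be its reduced image under $(x_0,x_n)$, so that $\Omega_0=\Delta$. Put
\[
U_n=\Omega_n-\Omega_{n-1},\qquad u_n=d_1(U_n),\qquad b_n=d_1(\Omega_n).
\]
We claim that
\begin{equation}\label{chain}
U_n\cdot\Omega_{n-1}\ge\frac{\ell}{a}\,\Lambda_nu_n,\qquad\text{where }\Lambda_n=\sum_{i=1}^n(\varrho^{i-1}+\varrho^i).
\end{equation}

Any fibre product over $C$ of copies of $\Delta$, $T$ and $\Delta\cup T$ is finite, flat and generically \'etale over $C$, hence reduced. Let $w_i$ be a local equation of $x_{i-1}=x_i$. Let $\phi$ be the pull-back to $X_n$ of a local equation of $\Omega_{n-1}$. It vanishes on every face $\{w_i=0\}$, so $\phi=w_1\phi_1$. Restrict to the chains whose first step lies in $T$. There $w_1$ is not a zero divisor on any of the remaining faces, so $\phi_1$ vanishes on them. Continuing, we find that $w_1\cdots w_n$ divides $\phi$ on the chains with all steps in $T$.

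A component $U$ of $U_n$ is the image of an irreducible curve $P$ of such chains. On $P$ we have $\deg x_i=\varrho^i\deg x_0$, and the divisor $\{w_i=0\}$ has degree at least $\frac\ell a(\deg x_{i-1}+\deg x_i)$. Summing over $i$ and dividing by $\deg(P/U)=\deg x_0/d_1(U)$ proves \eqref{chain}.

Suppose that $u=u_n>0$, and put $b=b_{n-1}$. Both $U_n$ and $\Omega_{n-1}$ have $d_2\le\varrho^nd_1$. Cauchy--Schwarz and \eqref{adj} give
\[
U_n\cdot\Omega_{n-1}\le2\varrho^nub+\big(\sqrt{\ell u}+\sqrt{2\varrho^n}\,u\big)\big(\sqrt{\ell b}+\sqrt{2\varrho^n}\,b\big).
\]
Now $\Lambda_n\ge\max\{\varrho^n,2n\varrho^{n/2}\}$. With $\eta=\sqrt{2b/\ell}$ we get
\[
\frac1a\le2\eta^2+\frac1{2n}\Big((1+\eta)\sqrt{b/u}+\eta\Big).
\]
If $b\le e^{2a}/(4a)$, then $\eta\le1/(8a)$, and so $\sqrt{b/u}\ge\frac{29n}{18a}\ge\frac{\pi n}{2a}$. By induction,
\[
b_n\le\prod_{j\ge1}\Big(1+\frac{4a^2}{\pi^2j^2}\Big)=\frac{\sinh 2a}{2a}<\frac{e^{2a}}{4a}\qquad\text{for all }n.
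\]

Thus the $\Omega_n$ stabilize to a correspondence $\Omega\supsetneq\Delta$ closed under composition. For general $x$, the set $\Omega(x)$ consists of $\nu=d_1(\Omega)$ general points. Each $x'\in\Omega(x)$ has $\Omega(x')\subseteq\Omega(x)$, hence $\Omega(x')=\Omega(x)$. So $\Omega=C\times_\Gamma C$, where $\Gamma$ is the normalized image of the map $x\mapsto\Omega(x)$ to $\Sym^\nu C$. This cover is defined over $k$, and $\varrho=1$.

Put $y=y(\pi)$. For a correspondence $W\le\Omega$, the projection formula gives $W\cdot\Omega=-y\ell d_1(W)$. By \eqref{adj}, $W\cdot(\Omega-W)\le(1-y)\ell d_1(W)$. Apply this to $U_n$ and to $\Omega_{n-1}$. Then \eqref{chain} yields $nu_n\le M\min\{u_n,b_{n-1}\}$, where $M=a(1-y)/2$. Hence
\[
\log\nu\le\sum_{1\le n\le M}\log(1+M/n)\le\int_0^M\log(1+M/t)\,dt=2M\log2.\qedhere
\]
\end{proof}

\subsection{Effective divisors on the moduli space}
The next construction uses higher Gaussian maps. Its leading term is the one that appears in Ross--Thomas slope stability \cite{RT}.

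\begin{prop}\label{gauss}
Let $k=\C$, $a>0$, and suppose that $K_1+K_2-a\Delta$ is nef. Then for some $\lambda_0\in[6-18/a,\,6]$ there is an effective $\Q$-divisor of class $\kappa-\lambda_0\lambda$ on $\Mb$ which avoids $[C]$.
\end{prop}

\begin{proof}
Fix a rational $a'\in(0,a)$ and a large divisible integer $m$. Let $\varphi\colon\mathcal C\to\Mb$ be the universal curve over the moduli stack, and put $E_m=\varphi_*\omega^m$. Let $I$ be the ideal of the diagonal in the fibre square of $\mathcal C$, and let $J$ be the direct image on $\Mb$ of $(\omega^m\boxtimes\omega^m)\otimes\cO/I^{a'm}$. Since $K_1+K_2-a'\Delta$ is ample, Serre vanishing shows that $E_m\otimes E_m\to J$ is onto at $[C]$.

We compute $\det J$ on the open set of curves with at most one node. Near a node the fibre square is $\{uv=u'v'\}$. Hence $I^j/I^{j+1}=\mathfrak n^j\omega^j$, where $\mathfrak n=(u,v)$ is the ideal of the nodes in $\mathcal C$. Let $j\ge1$. On a nodal fibre, $\mathfrak n^j\omega^{2m+j}$ is, modulo torsion, the direct image of $\omega^{2m}\otimes\omega_{\widetilde C}^{\,j}$ from the normalization $\widetilde C$. All components of $\widetilde C$ have positive genus, so $R^1\varphi_*(\mathfrak n^j\omega^{2m+j})=0$. The same vanishing holds for $j=0$. Mumford's formula $c_1(\varphi_*\omega^n)=\binom n2\kappa+\lambda$ now gives
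\[
L:=\det J=\sum_{0\le j<a'm}\Big[\binom{2m+j}2\kappa+\lambda-\binom{j+1}2\delta\Big].
\]
The complement of our open set has codimension $2$. So, with $r$ the rank of $J$, the map $V=\bigwedge^r(E_m\otimes E_m)\to L$ extends to $\Mb$. It is onto at $[C]$.

The bundle $E_m$ is nef \cite{Kol}, hence so is $V$, and $\kappa$ is ample \cite{CH}. Fix a rational $\varepsilon>0$ and a finite cover of $\Mb$ by a normal projective variety. There $\Sym^NV\otimes\kappa^{\varepsilon N}$ is globally generated for large divisible $N$. So $N(L+\varepsilon\kappa)$ has a section vanishing at no point over $[C]$. Its norm gives a divisor avoiding $[C]$.

As $m\to\infty$, the class $6L/m^3$ tends to $((a'+2)^3-8)\kappa-a'^3\delta$. This is a positive multiple of $\kappa-6(1+3/a'+6/a'^2)^{-1}\lambda$. Since
\[
6-18/a<6(1+3/a+6/a^2)^{-1}<6,
\]
it suffices to take $a'$ close to $a$, $m$ large and $\varepsilon$ small.
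\end{proof}

\section{Arbitrary singular fibres}\label{sec:fib}

\subsection{Preliminaries on deformations and fibre germs}
We shall deform projective morphisms from a regular surface to the spectrum of a power series ring, with fibres of dimension at most $1$. Ample bundles lift because $H^2(\cO)=0$, so formal deformations are effective. Relative nefness of the canonical class passes to the general fibre. We use two further facts.

\smallskip
(O) Suppose that a deformation problem has tangent space $\T^1$ and a finite-dimensional obstruction space $\T^2$. Let $W\subseteq\T^1$ be finite-dimensional. The usual order-by-order construction gives a formal deformation over a complete local ring with tangent space $W$ and dimension at least $\dim W-\dim\T^2$. A non-constant arc in its spectrum gives a deformation which, for some $k$, is trivial modulo $s^k$ and has a non-zero \emph{leading class} $w\in W$ modulo $s^{k+1}$. It is non-trivial, since infinitesimal automorphisms of a trivial deformation lift in characteristic $0$.

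\smallskip
(R) Let $\cS,\cS'$ be one-parameter deformations which are isomorphic away from the closed point of the target. Suppose that every curve of $\cS'$ over that point deforms to a complete curve in the general fibre. Then $\cS\cong\cS'$. Indeed they are isomorphic in codimension $1$, and the transform of an ample divisor of $\cS$ is positive on those curves, hence ample.

\smallskip
A \emph{fibre germ} is a relatively minimal regular curve $S\to\Spec\C[[t]]$ of genus $g\ge2$. Let $F_0$ be its closed fibre and $G=(F_0)_{\rm red}$. Blow up the non-nodal singular points of the reduced total transform of $G$ until none is left. Let $\sigma\colon\bar S\to S$ be the result, and let $m_1,\dots,m_\epsilon$ be the multiplicities of the reduced total transforms at the centres. The reduced fibre $\bar G$ of $\bar S$ has $n$ nodes, and $\bar G^2=G^2-\sum(m_i-1)^2$. Put $N=g-p_a(\bar G)$.

A \emph{tail} is a maximal chain of smooth rational components of $\bar G$, the first meeting the other components once and the rest meeting them twice. These curves have self-intersection at most $-2$. So the two branches at a node on a tail have different multiplicities in the fibre. Give a node with multiplicities $a,b$ the weight $\beta=\gcd(a,b)^2/ab$; on a tail, $\beta\le1/2$. Let $\beta^-$ be the total weight of the nodes on tails, and $\beta^+$ that of the others.

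Let $e_0=e(F_0)-(2-2g)$. Make a semistable reduction. Let $\delta_0$ be the number of nodes of the new fibre, and let $\chi_0\ge0$ be the colength of the new Hodge bundle in the pull-back of the old one, both divided by the degree of the base change. Tan's formulas \cite{Tan,LT} read
\begin{equation}\label{tan}
e_0=2N+n-\epsilon,\qquad\delta_0=\beta^+,\qquad12\chi_0=6N+\bar G^2+n-\beta^+-\beta^-.
\end{equation}
Finally, put
\[
v(F_0)=n-\bar G^2-N-2\epsilon .
\]

\subsection{Splitting a singular fibre}

\begin{lemma}\label{atom}
If $v(F_0)\le1$, then $e_0-\delta_0\le6\chi_0$.
\end{lemma}

\begin{proof}
If $G$ is smooth, then $e_0=2N$ and $6\chi_0=3N$. Otherwise \eqref{tan} gives
\[
2(e_0-\delta_0)-12\chi_0=2v(F_0)+G^2-\sum_qw_q,
\]
where $q$ runs over the singular points of $G$ and
\[
w_q=\sum(1\pm\beta)+\sum\big((m_i-1)^2-2\big).
\]
These two sums run over the nodes and the centres lying over $q$, with the minus sign for nodes on tails. It suffices to prove $\sum w_q-G^2\ge2$. Recall that $G^2\le0$.

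Suppose that $q$ is not a node. At least three nodes lie over it, so the first sum is at least $3/2$. A centre of multiplicity $2$ other than $q$ is a tangency with an exceptional curve, and its resolution requires a next centre of multiplicity $3$. Hence the second sum is at least $1$, unless $q$ is an ordinary cusp, with multiplicities $2,2,3$. In that case $w_q\ge3-\frac12-\frac13-\frac16$. So $w_q\ge2$ in all cases.

A node has $w_q\ge1/2$, and $w_q\ge1$ if it is not on a tail. We may therefore assume that $G$ is nodal. If there is only one node, its branches have equal multiplicities and $w_q=2$. If there are several, we are done unless one lies on a tail. But then $F_0$ is not a multiple of $G$, so $G^2\le-1$, while $\sum w_q\ge1$.
\end{proof}

The next statement is a case of Xiao's morsification problem (see \cite{AK}). We prove it by counting parameters.

\begin{prop}\label{split}
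If $v(F_0)\ge2$, there is a deformation $\cS\to\Spec\C[[t,s]]$ whose general fibre has at least two critical values.
\end{prop}

\begin{proof}
The tangent and obstruction spaces $\T^1,\T^2$ of $S$ over $\C[[t]]$ are the hypercohomology groups of $\mathcal K=[\Theta_S\to\cO_S\partial_t]$, in degrees $0$ and $1$; see \cite{Ho}. Call a deformation \emph{equisingular} if it is obtained from a locally trivial deformation of $\bar S$ over $\C[[t]]$ by blowing down and translating $t$. The locally trivial deformations are governed by
\[
\bar{\mathcal K}=[\Theta_{\bar S}(-\log\bar G)\to\cO_{\bar S}\,t\partial_t]\simeq\cO(-K_{\bar S}-\bar G).
\]

We first check that the tangent map $\C\partial_t\oplus H^1(\bar{\mathcal K})\to\T^1$ is injective. The negative part of $K_{\bar S}+\bar G$ is supported on the tails and has coefficients less than $1$. Kawamata--Viehweg vanishing gives $H^1(2K_{\bar S}+\bar G)=0$. By duality $H^1(\bar{\mathcal K})$ is torsion free, so it injects into $\T^1$. Its classes keep a critical point at $t=0$, which a translation does not.

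The quotient $\sigma^*\mathcal K/\bar{\mathcal K}$ is a complex $[\mathcal Q\to\cO_{\bar S}/t]$. Each blow-up contributes $2$ to $\chi(\mathcal Q)$. The normal bundles of the normalized components of $\bar G$ contribute $\bar G^2-n+1-p_a(\bar G)$. The long exact sequence therefore gives
\[
\dim\big(\T^1/H^1(\bar{\mathcal K})\big)-\dim\T^2=1-g-\chi(\mathcal Q)=v(F_0)\ge2.
\]
By (O) there is a deformation $\cS$ whose leading class is not in $\C\partial_t\oplus H^1(\bar{\mathcal K})$. By the injectivity above, it is not equisingular.

Suppose that it has only one critical value, which we translate to $t=0$. Adjoin a root $u$ of $t$ so that there is stable reduction at the generic point of $\{u=0\}$. A smooth family on the complement of a normal crossing divisor in a regular scheme extends to a stable family if it does so at the generic points of the divisor \cite{dJO}. We thus get a stable curve over $\C[[u,s]]$, with nodes of the form $w_1w_2=u^k$. It is locally constant in $s$, and so is the action of the cyclic Galois group.

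Take the quotient, resolve it simultaneously, and contract the superfluous $(-1)$-curves in families. This gives a locally trivial deformation of $\bar S$, hence an equisingular deformation $\cS'$ of $S$. By uniqueness of minimal models, $\cS$ and $\cS'$ agree away from the closed point of $\Spec\C[[t,s]]$. By (R) they are isomorphic, a contradiction.
\end{proof}

\subsection{From divisors to slope inequalities}

\begin{thm}\label{transfer}
Let $f$ be a relatively minimal fibration of genus $g\ge2$, and let $\lambda_0\le6$. If an effective $\Q$-divisor of class $\kappa-\lambda_0\lambda$ on $\Mb$ avoids some smooth fibre of $f$, then $K_f^2\ge\lambda_0\chi_f$.
\end{thm}

\begin{proof}
A multiple of the divisor is given by a section $\Phi$ of $\lambda^{\otimes M}$ vanishing to order at least $l$ on the boundary, where $M=(12-\lambda_0)l\ge6l$. On any fibre germ, $\Phi$ defines a rational section of $(\det f_*\omega_f)^{\otimes M}$. We claim that $\ord\Phi\ge le_0$. Summing over $B$ then gives $M\chi_f\ge le_f$, which is the theorem.

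We argue by induction on $e_0$. Semistable reduction gives $\ord\Phi\ge l\delta_0+M\chi_0$, so Lemma \ref{atom} settles the case $v(F_0)\le1$.

Otherwise take the deformation of Proposition \ref{split}. Let $t=\phi_i(s)$ be its critical values and $e_i>0$ their Euler contributions. We have $\sum e_i=e_0$, since these numbers are degrees of the top Chern class of $\Omega_S$ localized by $dt$. So $e_i<e_0$. By induction, $\Phi/\prod(t-\phi_i(s))^{le_i}$ is regular in codimension $1$, hence regular on $\Spec\C[[t,s]]$. The Hodge bundle commutes with base change, and setting $s=0$ proves the claim.
\end{proof}

\section{An inequality for generically finite morphisms}\label{sec:cov}

\subsection{Preliminaries on double points}
Let $\pi\colon S\to Y$ be a generically finite morphism of degree $\nu$ between smooth projective surfaces, with ramification divisor $R$. Let $\E$ be the exceptional divisor of the blow-up of $S\times S$ along the diagonal. The \emph{double point scheme} $Z$ is residual to $\E$ in the inverse image of the diagonal of $Y$ \cite[\S9.3]{Fu}.

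Locally $Z$ is cut out by two equations. Off $\E$ it is $S\times_YS$ minus the diagonal, and $Z\cap\E=\mathbb P(\ker d\pi)$. So $Z$ has pure dimension $2$ and is finite over the complement of finitely many points of $Y$. Write $[Z]=T+V$, where $T$ is reduced with all components dominating $Y$, and $V$ lies over points. The residual intersection formula gives $[Z]=(\pi\times\pi)^*[\Delta_Y]+\E\cdot\pi^*K_Y+\E^2$. Hence
\begin{equation}\label{dpf}
\E^2\cdot[Z]=e(S)-\nu e(Y)-K_SR .
\end{equation}

Let $x\colon T\to S$ be the first projection. At a general point of a non-contracted ramification curve, $\pi$ has the form $w\mapsto w^e$ transversally, and $T$ contains the $e-1$ graphs $w'=\zeta w$ with $\zeta\neq1$. So $x_*(\E|_T)=R$ away from the contracted curves.

A \emph{modification of $\E$} is a $\Q$-divisor $D$ on a resolution of $T$ which equals the pull-back of $\E$ except over finitely many points of $Y$.

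\begin{thm}\label{dp}
If $K_S$ is $\pi$-nef, there is an effective modification $D$ of $\E$ such that
\[
x_*D\le R\qquad\text{and}\qquad e(S)-\nu e(Y)\le K_SR+D^2 .
\]
\end{thm}

For $p\in Y$ put
\[
\iota_p(D)=(D-\E)_p\cdot(D+\E)-\E^2\cdot V_p,
\]
where the subscript denotes the part over $p$. By \eqref{dpf}, the required inequality says that $\sum_p\iota_p(D)\ge0$.

The number $\iota_p$ makes sense for the \emph{germ} of $\pi$ over $\Spec\widehat\cO_{Y,p}=\Spec\C[[t_1,t_2]]$, using completed products. Call a germ \emph{good} if it has an effective modification $D$ with $x_*D\le R$ and $\iota_p(D)\ge0$. We must show that the germs of $\pi$ are good.

The connected components of the source can be treated separately, because $\E$ is zero on the product of two different ones. A germ without contracted curves is good: take $D=\E$. In the remaining case, since $K_S$ is $\pi$-nef, $S$ is the minimal resolution of a normal singular point $(X,o)$ finite over $(Y,p)$.

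\subsection{Semicontinuity}

\begin{lemma}\label{semi}
Let $\cS\to\Spec\C[[t_1,t_2,s]]$ be a deformation of a germ. If all germs of its general fibre are good, then the given germ is good.
\end{lemma}

\begin{proof}
We may assume that the contracted curves of the general fibre lie over sections $p_i$. Choose good modifications $D_i$ there. The relative double point scheme is a local complete intersection, flat over $\C[[s]]$. Write its cycle as $\cT+\mathcal V$, where $\mathcal V$ lies over the $p_i$.

Take a projective resolution $\cT'\to\cT$ on whose general fibre the $D_i$ are defined, and whose special fibre $T'+\sum n_jE_j$ has smooth components. We can arrange that $T'$ is a resolution of $T$. Each $x(E_j)\subset\cS$ is a point or a curve. Call $E_j$ \emph{compact} if it lies over the closed point.

Let $\cD$ be a $\Q$-divisor on $\cT'$ which equals $\E$ away from the $p_i$ and the closed point, and which induces the $D_i$. It remains to choose its coefficients along the compact $E_j$.

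First consider those mapping onto curves of $\cS$. Localize $\cS$ at the generic point of such a curve. The $E_j$ over it become exceptional curves of a generically finite map of surfaces, so their intersection matrix is negative definite. Choose their coefficients so that $\cD$ has degree $0$ on them. Next fix a very ample divisor $\mathcal L$ on $\cT'$. On the $E_j$ mapping to points, the matrix $(E_j\cdot E_k\cdot\mathcal L)$ is negative definite, as one sees on a general member of $|\mathcal L|$. Choose their coefficients so that $\cD\cdot E_j\cdot\mathcal L=0$.

Both matrices have non-negative off-diagonal entries, so $\cD$ is effective. By the Hodge index theorem on $E_j$,
\[
\cD^2\cdot E_j\le0\qquad\text{for every compact }E_j.
\]
A non-compact $E_j$ maps onto a curve germ in $Z$. So $\E|_{E_j}$ is trivial, and $(\cD-\E)|_{E_j}$ is supported on the closed fibre of this map. Zariski's lemma gives $(\cD-\E)^2\cdot E_j\le0$.

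Put $D=\cD|_{T'}$. The cycle $V$ is the specialization of $\mathcal V$ plus the image of $\sum n_jE_j$. The cycles $\cD-\E$ and $\mathcal V$ are proper over $\C[[s]]$, so conservation of intersection numbers gives
\begin{align*}
0\le\sum_i\iota_{p_i}(D_i)&=\iota_p(D)+\sum_{\rm compact}n_j\,\cD^2\cdot E_j+\sum_{\rm others}n_j(\cD-\E)^2\cdot E_j\\
&\le\iota_p(D).
\end{align*}
Finally, $x_*\cD$ is at most the ramification divisor of $\cS$, as this holds on the general fibre. By the first choice of coefficients and the projection formula, $x_*D=(x_*\cD)|_S\le R$.
\end{proof}

\subsection{Germs with reduced branch divisor}
Consider a germ whose branch divisor $\Sigma=\pi_*R$ is reduced, with Tjurina number $\tau$. Put $\mathcal N=\pi^*\Theta_Y/\Theta_S$. The deformations of $\pi$, up to changes of coordinates on $Y$, have tangent and obstruction spaces \cite{Ho}
\[
\T^1=H^0(\mathcal N)/H^0(\Theta_Y),\qquad\T^2=H^1(\mathcal N).
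\]
They are finite-dimensional, because away from $p$ the map has only folds, with distinct images. Put $v(\pi)=\tau-\dim\T^1+\dim\T^2$.

Let $Y'\to Y$ be the minimal sequence of blow-ups after which the strict transform $\Sigma'$ is smooth and the total transform has normal crossings. Let $r_1,r_2,\dots$ be the multiplicities of the strict transforms at the centres.

On the normalization of $Y'$ in $T$, let $D_0$ be the closure of the part of $\E$ lying over $Y\setminus\{p\}$. It maps birationally onto $\Sigma'$. This normalization is branched along a normal crossing divisor, so the components over $\Sigma'$ are disjoint. Thus near $D_0$ the pull-back of $\Sigma'$ is $2D_0$. In particular $D_0$ is $\Q$-Cartier, and pulls back to a modification of $\E$.

\begin{lemma}\label{local}
We have $\iota_p(D_0)=v(\pi)-\frac12\sum r_i^2$.
\end{lemma}

\begin{proof}
Consider first a morphism of projective surfaces with $K_S$ $\pi$-nef and $\Sigma$ reduced. A vector field on $Y$ lifts to $S$ exactly when it is tangent to $\Sigma$. Here we use that vector fields on a normal surface lift to the minimal resolution \cite{BW}. So $\Theta_Y/\Theta_Y(-\log\Sigma)$ embeds in both $\pi_*\mathcal N$ and $\cO_\Sigma(\Sigma)$, with local colengths $\dim\T^1$ and $\tau$. Riemann--Roch gives
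\[
\sum_pv=\chi(\cO_\Sigma(\Sigma))-\chi(\mathcal N)=\tfrac12\Sigma^2-\big(e(S)-\nu e(Y)-K_SR\big).
\]
Also $D_0^2=\frac12\Sigma'^2=\frac12(\Sigma^2-\sum r_i^2)$. By \eqref{dpf}, the asserted identity holds after summing over all $p$.

It also holds for the two singularities of a generic map, for which $\T^1=\T^2=0$. For two transversal folds, $v=1$ and $r_1=2$, and each fold contributes $-1/2$ to $\iota_p(D_0)$. For an ordinary cusp, $v=2$ and $(r_i)=(2,1,1)$. Here $T$ is the reflection plane of the symmetric group on three letters, and $D_0$ is the strict transform of a mirror under the blow-up of the origin. So $\iota_p(D_0)=-1$.

Now take the germ $(X,o)\to(Y,p)$. It is finitely determined, since $\Sigma$ is, and since only finitely many normal covers have given degree and branch curve. Realize $(X,o)$ on a projective surface that is smooth elsewhere. Map this surface to $\mathbb P^2$ by sections of a high power of an ample bundle, approximating $(1:t_1:t_2)$ to high order at $o$ and otherwise general. All other singular points of the branch curve are of the two generic kinds. The identity at $p$ follows by subtraction.
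\end{proof}

\begin{proof}[Proof of Theorem \ref{dp}]
Assume first that $\Sigma$ is reduced, and argue by induction on its Milnor number $\mu$. We may assume that $S$ resolves a singular point $(X,o)$, of degree $d\ge2$ over $Y$. The preimage in $X$ of a general line through $p$ is a singular reduced curve, with Milnor number $\mu'\ge1$. Its discriminant has order $r_1=d-1+\mu'$, so $r_1\ge d$.

The $\mu$-constant stratum in the $\tau$-dimensional semiuniversal base of $\Sigma$ has codimension
\[
\tau^{es}=\sum\tfrac12r_i(r_i+1)-n_{\rm fr}-1,
\]
where $n_{\rm fr}$ is the number of free centres, including $p$; see \cite{Wall} and \cite[\S II.2]{GLS}. A free centre with $r_i=1$ is followed by a satellite one, so $\sum r_i\ge2n_{\rm fr}$. Hence $\tau^{es}\ge\frac12\sum r_i^2-1$.

\smallskip
\emph{Case $v(\pi)\ge\tau^{es}$.} By Lemma \ref{local}, $\iota_p(D_0)\ge-1$. Let $E$ be the pull-back of the divisor on $Y'$ defined by the maximal ideal $\mathfrak m_p$, and put $D=D_0+E/(d-1)$. Since $D_0E=r_1$ and $E^2=-d(d-1)$,
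\[
\iota_p(D)\ge-1+\frac{2r_1-d}{d-1}>0 .
\]
Let $C\subset S$ be a contracted curve. Its coefficient in $x_*D$ is at most $\ord_C\mathfrak m_p+\frac12\ord_C\Sigma'$. Take coordinates $u_1,u_2$ on $Y'$ near the centre of $\ord_C$. Then
\[
\ord_CR=\ord_CK_{Y'/Y}+\ord_C(du_1\wedge du_2).
\]
The first term is at least $\ord_C\mathfrak m_p$, and the second is non-negative. If the centre is the origin and $\Sigma'=\{u_1=0\}$, the second term is at least $\ord_Cu_1+\ord_Cu_2-1\ge\ord_C\Sigma'$. So $x_*D\le R$, and the germ is good.

\smallskip
\emph{Case $v(\pi)<\tau^{es}$.} By (O), the semiuniversal base of $\pi$ has dimension at least $\tau-v(\pi)>\tau-\tau^{es}$. The branch divisor is defined in families by a determinant \cite{FP}, and gives a map from this base to that of $\Sigma$.

This map is finite. Otherwise some non-trivial deformation $\cS$ would have constant branch divisor. The \'etale cover of its complement would then be constant, and so would the Stein factorization of $\cS$. By uniqueness of minimal resolutions and (R), $\cS$ would be trivial.

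Hence some deformation of $\pi$ leaves the $\mu$-constant stratum. All germs of its general fibre have smaller Milnor number, and are good by induction. Lemma \ref{semi} applies.

\smallskip
Finally, let $\Sigma$ be arbitrary. Deform the germ by $(t_1+s\phi_1,\,t_2+s\phi_2)$, with $\phi_1,\phi_2$ general polynomials of large degree on an affine neighbourhood of $o$, vanishing at $o$. By Bertini's theorem, the general fibre has reduced branch divisor. Its germs are good, and Lemma \ref{semi} applies again.
\end{proof}

\subsection{Covers of fibrations}
Let $f\colon S\to B$ and $h\colon Y\to B$ be relatively minimal, both of genus at least $2$. Let $\pi\colon C\to\Gamma$ be a cover of degree $\nu\ge2$ between their generic fibres, defined over $\C(B)$, and put $y=y(\pi)$. For each geometric component $T_\alpha\ne\Delta$ of $C\times_\Gamma C$, of degree $d_\alpha$ over $C$, put
\[
p_\alpha=\frac{T_\alpha\cdot\Delta}{d_\alpha(2g-2)},\qquad\text{so that}\qquad\sum d_\alpha p_\alpha=1-y .
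\]
Let $p=\max p_\alpha$, and define
\[
\psi(p,y)=1+\frac{\max\{2p-y,0\}\,(2-p)}{2(1+y)} .
\]
This function is non-decreasing in $p\in[0,1]$. Since $p\le1-y$,
\begin{equation}\label{psi}
\psi(p,y)\le\max\{1,\,2-3y/2\}.
\end{equation}

\begin{prop}\label{descent}
If $e_h\le\rho K_h^2$, then $e_f\le\max\{\rho,\psi(p,y)\}\,K_f^2$.
\end{prop}

\begin{proof}
Let $\widetilde S$ be the minimal resolution of the normalization of $Y$ in $\C(S)$. It has a birational morphism $\sigma$ to $S$, with relative canonical divisor $E$. Let $K$ and $A$ be the pull-backs of $K_f$ and $K_h$; both are nef. Write the ramification divisor of $\widetilde S\to Y$ as $R+E$, so that $R\equiv K-A$.

Apply Theorem \ref{dp} to $\widetilde S\to Y$. The terms involving the genus of $B$ cancel. Let $P\le D$ be the positive part of the Zariski decomposition of $D$. Then
\[
e_f-\nu e_h\le(K+E)(R+E)+D^2\le KR+P^2 .
\]
The divisor $R-x_*P\equiv K-(A+x_*P)$ is $\sigma$-anti-nef and has effective image on $S$. By the negativity lemma, $x_*P\le R$. In particular $K^2-A^2=KR+AR\ge0$.

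On the $j$-th component of the resolved double point surface, define $p'_j\ge0$ by asking that $P_j-p'_jx^*K$ have degree $0$ on the fibres over $B$. The same then holds for $P_j-(p'_j/y)x^*A$. By the Hodge index theorem both have non-positive square. Let $p'=\max p'_j$; since $P\le D$, we have $p'\le p$. Summing over $j$ gives
\[
P^2\le2p'KR-p'^2K^2,\qquad P^2\le\frac{2p'}{y}AR .
\]

If $2p'\le y$, the second inequality gives $e_f\le\rho A^2+(K^2-A^2)$. Otherwise combine the two with weights $\theta=\frac{2p'-y}{2p'(1+y)}$ and $1-\theta$. Since $1+2p'\theta=2p'(1-\theta)/y$,
\[
e_f\le\rho A^2+(1+2p'\theta)(K^2-A^2)-\theta p'^2K^2\le\rho A^2+\psi(p',y)(K^2-A^2).
\]
In both cases the result follows.
\end{proof}

\section{Slope inequalities}\label{sec:main}

Small gonality is covered by known results. The second half of the following proof is the argument of Lu and Zuo \cite{LZ}.

\begin{lemma}\label{small}
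Every relatively minimal fibration of genus $g\ge2$ satisfies
\[
K_f^2\ge\min\Big\{\frac{4(g-1)}{g+3-\gon(f)},\ \frac{9(g-1)}{2(g+2)}\Big\}\chi_f .
\]
\end{lemma}

\begin{proof}
Suppose that $F$ is a double cover of a curve of genus $\gamma$ with $g>4\gamma+1$. Then $K_f^2\ge\frac{4(g-1)}{g-\gamma}\chi_f$ by \cite[Theorem 3.1]{CS}, and $\gon(f)\le\gamma+3$. So assume that there is no such cover.

Let $\mathcal E_1\subset\dots\subset\mathcal E_n$ be the Harder--Narasimhan filtration of $f_*\omega_f$. Let $r_i$ be the ranks and $\mu_i\ge0$ the slopes of the successive quotients, with $\mu_{n+1}=0$. Let $d_i$ be the degree of the moving part of $\mathcal E_i$ on $F$. Xiao's inequalities \cite{Xiao} give
\[
K_f^2\ge\sum2d_i(\mu_i-\mu_{i+1}),\qquad K_f^2\ge(2g-2)\mu_1 .
\]
Let $\theta_i$ be the rank of the image of $\Sym^2\mathcal E_i$ in the nef bundle $f_*\omega_f^{2}$. This image has minimal slope at least $2\mu_i$, so $K_f^2+\chi_f\ge\sum2\theta_i(\mu_i-\mu_{i+1})$.

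We claim that $2\theta_i-r_i+2d_i\ge9r_i-12$. This is clear for $r_i=1$. Otherwise, dropping the index, $F$ maps with some degree $k$ onto a curve of degree $b$ in $\mathbb P^{r-1}$. Castelnuovo's lemma gives $\theta\ge r+b'$, where $b'=\min\{b,2r-3\}$. So the left side is at least $r+2(k+1)b'$, and the claim holds if $b'=2r-3$. This covers $k=1$, by Clifford's theorem. For $k\ge3$ use $b'\ge r-1$. If $k=2$ and $b<2r-3$, the series on the normalized image is non-special, and that curve has genus at least $(g-1)/4\ge b/4$. Hence $b\ge4(r-1)/3$, which suffices.

Adding the two estimates gives $2K_f^2\ge9\chi_f-12\mu_1\ge9\chi_f-6K_f^2/(g-1)$.
\end{proof}

\begin{thm}\label{main}
Every relatively minimal fibration of genus $g\ge2$ satisfies \eqref{eqmain}.
\end{thm}

\begin{proof}
Put $\xi=(\gon(f)-4)/(g-1)$ and $a=\frac14\log g$. The two terms in \eqref{eqmain} are $4/(1-\xi)$ and $6-18/a$. By Lemma \ref{small} we may assume that both exceed $\frac{9(g-1)}{2(g+2)}$. Then $\log g>12$, so both exceed $4.49$. Hence $\xi>1/10$ and $a>11$. Since $(e^2/3.5)^a\ge2^a\ge97a$,
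\begin{equation}\label{size}
g-1\ge96a\,(3.5)^ae^{2a}.
\end{equation}
Define $\rho>1$ by $12/(1+\rho)=6-18/a$. By Noether's formula we must prove
\begin{equation}\label{goal}
e_f\le\max\{\rho,\,2-3\xi\}\,K_f^2 .
\end{equation}

\smallskip
\emph{Choice of a cover.} Let $C$ be the generic fibre. Consider covers $C\to\Gamma$ over $\C(B)$ whose invariants satisfy
\begin{equation}\label{tower}
y\ge2\xi-\tfrac1{30},\qquad\nu\le2^{a\log(1/y)} .
\end{equation}
The identity is one of them. They all have $y\ge1/6$, hence $\nu\le(3.5)^a$. Choose one of maximal degree. By \eqref{size}, the genus $\gamma$ of $\Gamma$ satisfies $\gamma-1=y(g-1)/\nu\ge16ae^{2a}$.

We claim that $K_1+K_2-a\Delta$ is nef on $\Gamma\times\Gamma$. If not, Theorem \ref{cover} gives a further cover $\Gamma\to\Gamma_1$. Let $\nu_1,y_1$ be the invariants of $C\to\Gamma_1$. By \eqref{size}, $\nu_1\le(g-1)/120$. A curve of genus $\gamma_1$ has gonality at most $(\gamma_1+3)/2$, so
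\[
\gon(f)\le\tfrac12y_1(g-1)+2\nu_1 .
\]
Thus $y_1\ge2\xi-1/30$. The second condition in \eqref{tower} also holds, because $1-t\le\log(1/t)$ for $t=y_1/y$. This contradicts maximality.

Let $h$ be the relatively minimal model of $\Gamma$. The same class is nef for a very general fibre of $h$. Proposition \ref{gauss} and Theorem \ref{transfer} give $e_h\le\rho K_h^2$. If $\nu=1$ we are done. Otherwise let $p$ be as in Proposition \ref{descent}.

\smallskip
\emph{Case $p\le(1-y)/2$.} Here
\[
\psi(p,y)\le1+\frac{\max\{1-2y,0\}(3+y)}{4(1+y)}\le\max\Big\{1,\frac74-\frac{3y}2\Big\}\le\max\{1,2-3\xi\}.
\]
Proposition \ref{descent} gives \eqref{goal}.

\smallskip
\emph{Case $p>(1-y)/2$.} Since $\sum d_\alpha p_\alpha=1-y$, the maximum is attained by a single component, of degree $1$. Being unique, it is symmetric and Galois invariant. So it is the graph of an involution defined over $\C(B)$, and the cover factors as $C\to\Gamma'\to\Gamma$ with the first map of degree $2$.

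Let $y',y''$ be the invariants of these two maps. We have $\gon(f)\le g(\Gamma')+3$, that is, $y'\ge2\xi$. Moreover $y'=1-p<(1+y)/2$, so $y''>2y/(1+y)$. If $y\ge1/2$, then $y''\ge2/3$. If $y<1/2$, then $y''\ge4y/3\ge y+1/18\ge2\xi$.

By \eqref{psi}, both maps therefore have $\psi\le\max\{1,2-3\xi\}$. Apply Proposition \ref{descent} to $\Gamma'\to\Gamma$, unless it is an isomorphism, and then to $C\to\Gamma'$. This gives \eqref{goal}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}
Let $c$ be even with $2\le c\le(g+1)/3$. Take a general curve $\Gamma$ of genus $\gamma=c-1$, so that $\gon(\Gamma)=(c+2)/2$. Put $m=g+1-2\gamma\ge c+2$. Following Barja (see \cite[Example 4.1]{CS}), take a double cover of $\Gamma\times\mathbb P^1$ branched along a smooth curve of degree $2m$ on $\Gamma$ and $2n>0$ on $\mathbb P^1$. The induced fibration over $\mathbb P^1$ has $K_f^2=4n(g-1)$ and $\chi_f=n(g-\gamma)$. Thus
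\[
K_f^2=\frac{4(g-1)}{g+1-c}\,\chi_f .
\]

We check that $c_f=c$. Clearly $c_f\le\gon(f)-2\le c$. Let $L$ be a base point free bundle computing the Clifford index of $F$, with $\deg L\le g-1$ and $h^0(L)=r+1$. Let $\pi\colon F\to\Gamma$ be the double cover.

If $|L|$ is composed with $\pi$, then $\deg L\ge2(\gon(\Gamma)+r-1)=c+2r$. Otherwise a general section of $L$ vanishes on no fibre of $\pi$. It defines a subbundle $\cO\subset\pi_*L$ whose quotient has degree $\deg L-m\le2\gamma-2$ and at least $r$ independent sections. Clifford's theorem on $\Gamma$ gives $\deg L-2r\ge m-2\ge c$. So $c_f=c$ and $\gon(f)=c+2$.
\end{ex}

\begin{ex}
Take a K3 surface whose Picard group is generated by a curve of genus $g\ge3$. A general pencil of these curves gives a fibration with $K_f^2=6(g-1)$ and $\chi_f=g+1$. Its Clifford index is maximal \cite{La}. So no lower bound on $c_f$ forces the slope above $6(g-1)/(g+1)$.
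\end{ex}

The slopes of the two examples coincide exactly when $c=(g+1)/3$. We do not know whether $\min\{4(g-1)/(g+1-c_f),\ 6(g-1)/(g+1)\}$ is a lower bound for the slope in every genus.

\end{document}
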